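\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\e}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title[Quermassintegral inequalities in Lorentzian space forms]{Quermassintegral inequalities for non-convex hypersurfaces in Lorentzian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the complete family of sharp quermassintegral inequalities, with rigidity, for closed $(k-1)$-convex spacelike hypersurfaces in the Minkowski, anti de Sitter and de Sitter warped products with compact hyperbolic or flat slices. Two consequences are inequalities for entire hypersurfaces and Blaschke--Santal\'o type inequalities in anti de Sitter space. In the upper branch of de Sitter space, whose slices are spheres, we prove the case $k=n$ of a conjecture of Hu and Li and reduce its other cases to $k$-convex hypersurfaces.
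\end{abstract}
\maketitle

\section{Introduction}
Let $K\subset\mathbb R^{n+1}$ be a smooth bounded domain and $E_k$ the normalized $k$th mean curvature of its boundary. The quermassintegrals of $K$ are $W_0=\Vol(K)$ and $W_{k+1}=\frac1{n+1}\int_{\partial K}E_k\,d\mu$, and the mean radius $\zeta_k(K)$ is the radius of the ball with the same $W_k$. For convex $K$ the Alexandrov--Fenchel inequalities give
\begin{align}\label{AF}
\zeta_l(K)\le\zeta_k(K),\quad 0\le l<k\le n.
\end{align}
A hypersurface is \emph{$m$-convex} if $E_1,\dots,E_m$ are positive on it. Thus $0$-convexity is no condition and $n$-convexity is strict convexity. Guan and Li \cite{GL} proved \eqref{AF} for starshaped domains with $(k-1)$-convex boundary, and a central problem since then has been to reach this generality in other spaces of constant curvature. Even for convex bodies, the full family was obtained only recently, by Luo, Wei and Zhou \cite{LWZ} in the sphere and by Wei and Zhang \cite{WZ} in hyperbolic space.

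In Lorentzian signature the inequalities change direction. Let $\Sigma=\mathbb H^n/G$ be a closed hyperbolic manifold of volume $|\Sigma|$. The group $G$ acts on the interior of the future light cone of Minkowski space $\mathbb R^{n,1}$, and the reversed Alexandrov--Fenchel inequality of Fillastre \cite{Fil} has the following consequence.

\begin{thmA}
Let $M$ be a closed, connected, strictly convex spacelike hypersurface in the quotient of the future cone by $G$. Then
\begin{align}\label{Mink}
\Big(\frac1{|\Sigma|}\int_ME_k\,d\mu\Big)^{\frac1{n-k}}\le\Big(\frac1{|\Sigma|}\int_ME_l\,d\mu\Big)^{\frac1{n-l}},\quad 0\le l<k\le n-1.
\end{align}
\end{thmA}

Hu and Li \cite{HL} defined quermassintegrals in the upper branch $\mathbb S^{n,1}_+$ of de Sitter space and conjectured the analogue of the theorem of Guan and Li there. They also asked whether quermassintegrals can be defined in Minkowski and anti de Sitter space, where complete spacelike hypersurfaces are noncompact. We treat these questions together by passing to compact quotients. Let $n\ge2$, let $(\Sigma,g_\Sigma)$ be a closed connected Riemannian $n$-manifold, and let
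\[
N=I\times\Sigma,\qquad \bar g=-dr^2+\lambda(r)^2g_\Sigma
\]
be one of the following spacetimes of constant curvature $\e$.
\begin{center}
\begin{tabular}{llrlll}
 & locally isometric to & $\e$ & $\lambda(r)$ & $I$ & $\Sigma$\\ \hline
(M) & Minkowski space & $0$ & $r$ & $(0,\infty)$ & hyperbolic\\
(A) & anti de Sitter space & $-1$ & $\sin r$ & $(0,\pi/2)$ & hyperbolic\\
(D$_-$) & de Sitter space & $1$ & $\sinh r$ & $(0,\infty)$ & hyperbolic\\
(D$_0$) & de Sitter space & $1$ & $e^r$ & $\mathbb R$ & flat\\
(D$_+$) & de Sitter space & $1$ & $\cosh r$ & $(0,\infty)$ & $\mathbb S^n$
\end{tabular}
\end{center}
The last one is $\mathbb S^{n,1}_+$. A \emph{spacelike domain} is a set $K=\{(r,x)\in N:r<\rho(x)\}$, where $\rho:\Sigma\to I$ is smooth and its graph $\partial K$ is spacelike. It has finite volume. Curvatures are taken with respect to the future directed normal. Extending the definition in \cite{HL}, we set
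\begin{equation}\label{defW}
\begin{split}
&W_0(K)=\Vol(K),\qquad W_1(K)=\frac1{n+1}\Area(\partial K),\\
&W_{k+1}(K)=\frac1{n+1}\int_{\partial K}E_k\,d\mu-\e\frac{k}{n+2-k}W_{k-1}(K),\quad 1\le k\le n-1.
\end{split}
\end{equation}
The function $f_k(s)=W_k(\{r<s\})$ is strictly increasing on $I$. We write $\zeta_k(K)=f_k^{-1}(W_k(K))$ whenever $W_k(K)\in f_k(I)$.

Our main result is the complete family of inequalities under $(k-1)$-convexity in the first four spacetimes.

\begin{thm}\label{main}
Let $N$ be one of {\rm(M), (A), (D$_-$), (D$_0$)}, let $0\le l<k\le n$, and let $K$ be a spacelike domain in $N$ with $(k-1)$-convex boundary. Then $W_l(K)\in f_l(I)$ and
\begin{align}\label{ineq}
W_k(K)\le f_k\circ f_l^{-1}(W_l(K)).
\end{align}
Equality holds if and only if $\partial K$ is a slice $\{r=s\}$.
\end{thm}

\begin{rem}
In (M), Theorem \ref{main} extends \eqref{Mink} from convex to $k$-convex hypersurfaces. In all four spacetimes, the case $k=3$, $l=1$ says that the slices uniquely minimize total scalar curvature among $2$-convex graphs of given area.
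\end{rem}

\begin{rem}
The case $k=1$ is the Lorentzian isoperimetric inequality, see Bahn and Ehrlich \cite{BE} and Lambert and Scheuer \cite{LS}. For $k\ge2$ the closest earlier result is the convex case of (M) in \cite{Fil}. Further work on cocompact hypersurfaces in Minkowski space includes \cite{ACFM,CT,LWY}. To our knowledge, the full family is new for non-convex hypersurfaces in all four spacetimes, and for convex ones in (A), (D$_-$) and (D$_0$).
\end{rem}

Theorem \ref{main} also applies to noncompact hypersurfaces. Let $\widetilde\Sigma$ be $\mathbb H^n$ or $\mathbb R^n$, and let $M\subset I\times\widetilde\Sigma$ be a spacelike graph that agrees with the slice $\{r=s\}$ outside a compact set. Define $W_k(M,s)$ by \eqref{defW}, with the volume, the area and each curvature integral replaced by the difference of its values for $M$ and for the slice over a large ball of $\widetilde\Sigma$.

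\begin{thm}\label{entire}
Let $M$ be such a graph in the universal cover of {\rm(M), (A), (D$_-$)} or {\rm(D$_0$)}. If $M$ is $(k-1)$-convex and $0\le l<k\le n$, then
\[
\frac{W_k(M,s)}{n+1-k}\le\Big(\frac{\lambda'(s)}{\lambda(s)}\Big)^{k-l}\frac{W_l(M,s)}{n+1-l}.
\]
Equality holds if and only if $M=\{r=s\}$.
\end{thm}

The spacetime (A) is self-dual under the Gauss map (see \S\ref{sec:dual}). We obtain the anti de Sitter counterparts of the identities and Blaschke--Santal\'o type inequalities of \cite{HL}, for every pair of indices.

\begin{thm}\label{BS}
Let $K$ be a spacelike domain in {\rm(A)} with strictly convex boundary, and $K^\ast$ its dual domain. For $0\le k,l\le n$,
\[
\tan\zeta_k(K)\cdot\tan\zeta_l(K^\ast)\ \begin{cases}\ge1,&k+l<n,\\ =1,&k+l=n,\\ \le1,&k+l>n.\end{cases}
\]
If $k+l\ne n$, equality holds if and only if $\partial K$ is a slice.
\end{thm}

The conjecture of Hu and Li concerns the remaining spacetime (D$_+$).

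\begin{conj}[\cite{HL}]
Inequality \eqref{ineq} holds for every spacelike domain in $\mathbb S^{n,1}_+$ with $(k-1)$-convex boundary, with equality exactly for the images of slices under isometries of de Sitter space.
\end{conj}

Our method proves it for the top index and removes one degree of non-convexity for the other indices.

\begin{thm}\label{dS}
Let $2\le k\le n$, and let $K$ be a spacelike domain in $\mathbb S^{n,1}_+$ with $(k-1)$-convex boundary.
\begin{enumerate}[(i)]
\item For every $\eta>0$ there is a spacelike domain $K'$ in $\mathbb S^{n,1}_+$ with $k$-convex boundary such that
\[
W_k(K')\ge W_k(K)-\eta,\qquad W_l(K')\le W_l(K)+\eta\quad(0\le l<k).
\]
\item The Conjecture holds for $k=n$ and every $0\le l<n$.
\end{enumerate}
\end{thm}

\begin{rem}
The cases $k=1$ and $k=2$ of the Conjecture follow from Lambert and Scheuer \cite{LS} and Scheuer \cite{Sch}. Together with (ii), they give the whole Conjecture for $n\le3$. Inequalities with $k=3$ have been obtained by Xiao \cite{Xiao} and Ma \cite{Ma}. For strictly convex hypersurfaces all cases follow from \cite{WZ} and the duality in \cite{HL}, and (ii) uses this. We do \emph{not} prove the Conjecture for $3\le k<n$. The proof of Theorem \ref{main} needs the curvature $\lambda'/\lambda$ of the slices to be nonincreasing, which fails in (D$_+$).
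\end{rem}

The idea behind Theorem \ref{main} is to cut $K$ by a slice $\{r=R\}$, take the $k$-convex envelope of what is left, and let $R$ decrease. Formally, the envelope moves only where it lies on the slice or where $E_k=0$, so that $E_k\le\frac{\lambda'(R)}{\lambda(R)}E_{k-1}$ wherever it moves. This compares the rates at which $W_k$ and $W_{k-1}$ decrease. Envelopes were applied to Euclidean quermassintegrals by Trudinger \cite{Tru}. Envelopes of minima and their smooth approximations are familiar in pluripotential theory \cite{Ber,DR}.

In the proof we replace the envelopes by a smooth flow. Curvature estimates for $E_k$ are delicate in Lorentzian manifolds because of the sign in the Gauss equation, see \cite{Ger03,RW}. We avoid this difficulty by working with the shifted curvatures $\kappa_i+\delta$. The shift gives the worst term a favourable sign, and it preserves both the variational structure and the Minkowski formulas. It is related to Gerhardt's regularization $\kappa_i+\delta\sum_j\kappa_j$ in \cite{Ger03}, and it acts like the strict condition of Ma, Trudinger and Wang \cite{MTW}.

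Section \ref{sec:prelim} contains preliminaries on spacelike graphs, symmetric functions and duality, and \S\ref{sec:quermass} treats the quermassintegrals and their shifted versions. The flow is constructed in \S\ref{sec:flow}. Theorem \ref{main} is proved in \S\ref{sec:main}, and Theorems \ref{entire}--\ref{dS} in \S\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Spacelike graphs}
In all five spacetimes, $\lambda>0$, $\lambda'>0$ and $\lambda''=\e\lambda$ on $I$. Put $\gamma=\lambda'/\lambda$. This function is strictly decreasing in (M), (A) and (D$_-$), and it equals $1$ in (D$_0$).

Let $M$ be the spacelike graph of $\rho$, let $D$ be the connection of $g_\Sigma$, and put $v=(1-\lambda^{-2}|D\rho|^2)^{1/2}$. The future directed unit normal, the area element and the second fundamental form $h(Y,Z)=\bar g(\bar\nabla_Y\nu,Z)$ are
\begin{align}\label{graph}
\nu=\frac{\partial_r+\lambda^{-2}D\rho}{v},\qquad d\mu=\lambda^nv\,dx,\qquad h=\frac1v\big(D^2\rho+\lambda\lambda'g_\Sigma-2\gamma\,d\rho\otimes d\rho\big).
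\end{align}
See \cite{Ger06} for this and the other standard formulas of this subsection. We write $g$ and $\nabla$ for the induced metric and connection, $\cW$ for the Weingarten map and $\kappa_i$ for its eigenvalues. By \eqref{graph},
\begin{align}\label{touch}
\kappa_i\le\gamma(\rho)\ \text{ at a maximum point of $\rho$},\qquad \kappa_i\ge\gamma(\rho)\ \text{ at a minimum point of $\rho$}.
\end{align}

The vector field $V=\lambda\partial_r$ satisfies $\bar\nabla_YV=\lambda'Y$. Let $u=-\bar g(V,\nu)=\lambda/v\ge\lambda$. Let $\Phi=\lambda'$ if $\e=1$, and $\Phi=\int_0^r\lambda$ if $\e\le0$. Then
\begin{align}\label{Phi}
\Phi>0,\qquad\Phi'=\lambda,\qquad \e\Phi\le\lambda'.
\end{align}
Along $M$ we have $V=u\nu-\nabla\Phi$. Differentiating and using the Codazzi equation, we get
\begin{equation}\label{support}
\begin{aligned}
|\nabla\Phi|^2&=u^2-\lambda^2,&\qquad \nabla^2\Phi&=uh-\lambda'g,\\
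\nabla u&=\cW(\nabla\Phi),& \nabla^2u&=\nabla_{\nabla\Phi}h-\lambda'h+uh^2.
\end{aligned}
\end{equation}
In an orthonormal principal frame the sectional curvatures of $M$ are $\e-\kappa_i\kappa_j$, so the Ricci identity gives
\begin{align}\label{Simons}
\nabla_1\nabla_1h_{ii}=\nabla_i\nabla_ih_{11}-(\kappa_1-\kappa_i)(\e-\kappa_1\kappa_i).
\end{align}
Along a variation $\partial_tX=\xi\nu$ we have $\partial_t\nu=\nabla\xi$ and
\begin{equation}\label{evol}
\begin{aligned}
\partial_td\mu&=nE_1\xi\,d\mu,&\qquad \partial_th_i^j&=\nabla_i\nabla^j\xi+\xi\big(\e\delta_i^j-(h^2)_i^j\big),\\
\partial_t\Phi&=u\xi,& \partial_tu&=\lambda'\xi+g(\nabla\Phi,\nabla\xi).
\end{aligned}
\end{equation}
At a fixed point of $\Sigma$, the graph function satisfies $\partial_t\rho=v\xi$.

\subsection{Elementary symmetric functions}\label{sec:sym}
For $z\in\mathbb R^d$, let $\sigma_j(z)$ be the $j$th elementary symmetric function, $E_j=\sigma_j/\binom dj$, and $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$, with $\Gamma_0=\mathbb R^d$. Let $(z|i)$ be $z$ with its $i$th entry deleted. We use the following classical facts about $z\in\Gamma_k$, see for instance \cite{CNS}.

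The vector $(z|i)$ lies in $\Gamma_{k-1}$, and increasing the entries of $z$ keeps it in $\Gamma_k$. The function $\log\sigma_k$ is concave on the symmetric matrices with eigenvalues in $\Gamma_k$. By Newton's inequalities, the ratios $E_j/E_{j-1}$ for $1\le j\le k$ are nonincreasing in $j$, and strictly decreasing unless all $z_i$ are equal. In particular, for $k\ge2$,
\begin{align}\label{NM}
E_1\ge E_k^{1/k},\qquad E_{k-1}\ge E_k^{(k-1)/k},\qquad \frac{E_{k-1}}{E_k}\ge\Big(\frac{E_1}{E_k}\Big)^{1/(k-1)}.
\end{align}

\subsection{Duality in anti de Sitter space}\label{sec:dual}
Equip $\mathbb R\times\mathbb R^{n,1}$ with the quadratic form $-y_0^2+\langle y',y'\rangle$. The universal cover of (A) is the set of points $(\cos r,\sin r\,x)$ with $0<r<\pi/2$ and $x\in\mathbb H^n$. A timelike tangent vector is future directed exactly when its component $y_0$ is negative. Let $J(y_0,y')=(-y_0,y')$.

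Let $M=\partial K$ be strictly convex, and let $X$ be its lift. At a maximum point of $u$, \eqref{support} gives $\nabla\Phi=0$ and hence $u=\sin\rho$. So $u<1$ on $M$. We have $\nu=(-u,\nu')$ with $\langle\nu',\nu'\rangle=u^2-1<0$ and $\langle\nu',x\rangle=-\cos\rho/v<0$. Therefore $X^\ast=J\nu$ takes values in the universal cover of (A).

Since $dX^\ast=J\,dX\circ\cW$, the map $X^\ast$ is a spacelike immersion with future directed normal $\nu^\ast=JX$, and
\begin{align}\label{dual}
\kappa_i^\ast=\kappa_i^{-1},\qquad E_{n-k}(\kappa^\ast)\,d\mu^\ast=E_k(\kappa)\,d\mu.
\end{align}
It is $G$-equivariant, so it descends to an immersion $M\to N$. The projection of this immersion to $\Sigma$ is a covering that induces an isomorphism of fundamental groups, hence a diffeomorphism. Its image is thus the boundary of a spacelike domain $K^\ast$, which we call the \emph{dual domain}. The dual of $\{r<s\}$ is $\{r<\pi/2-s\}$.

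\section{Quermassintegrals}\label{sec:quermass}
For $M=\partial K$ it is convenient to use the normalization
\[
w_j(M)=\frac{n+1}{n+1-j}W_j(K),\qquad p_j(s)=\frac{n+1}{n+1-j}f_j(s).
\]
Then \eqref{defW} becomes
\begin{align}\label{rec}
w_0=\Vol(K),\qquad (n-j)w_{j+1}=\int_ME_j\,d\mu-\e jw_{j-1},\quad 0\le j\le n-1.
\end{align}
The following formula is proved in \cite{HL} for (D$_+$), and the same proof works in general.

\begin{lem}\label{lem:var}
If $M_t$ is a smooth family of spacelike graphs with normal speed $\xi$, then
\[
\frac d{dt}w_j(M_t)=\int_{M_t}E_j\,\xi\,d\mu,\quad 0\le j\le n.
\]
\end{lem}
\begin{proof}
For $j=0$ we use $\xi\,d\mu=\lambda^n\partial_t\rho\,dx$. The tensor $\partial E_j/\partial h_{ab}$ is divergence free because $h$ is a Codazzi tensor. Its contractions with $g$, $h$ and $h^2$ are $jE_{j-1}$, $jE_j$ and $nE_1E_j-(n-j)E_{j+1}$. Hence \eqref{evol} gives
\[
\frac d{dt}\int_{M_t}E_j\,d\mu=\int_{M_t}\big((n-j)E_{j+1}+\e jE_{j-1}\big)\xi\,d\mu,
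\]
and the lemma follows from \eqref{rec} by induction.
\end{proof}

For $0\le\delta\le1$ we mark shifted quantities with a hat:
\[
\hat\kappa_i=\kappa_i+\delta,\qquad\hat\gamma=\gamma+\delta,\qquad \hat E_j=E_j(\hat\kappa)=\sum_{i=0}^j\binom ji\delta^{j-i}E_i,\qquad \hat w_j=\sum_{i=0}^j\binom ji\delta^{j-i}w_i.
\]
Let $\hat p_j(s)$ be the value of $\hat w_j$ on the slice $\{r=s\}$. By Lemma \ref{lem:var},
\begin{align}\label{var}
\frac d{dt}\hat w_j(M_t)=\int_{M_t}\hat E_j\,\xi\,d\mu,\qquad \hat p_j'=|\Sigma|\lambda^n\hat\gamma^j>0.
\end{align}
Except in (D$_+$), $\lambda$ tends to $0$ and $\lambda'$ stays bounded as $s\to\inf I$. In these cases \eqref{rec} shows that $\hat p_j(s)\to0$ as $s\to\inf I$.

\begin{lem}\label{lem:Mink}
Every spacelike graph $M$ satisfies
\begin{align}\label{Hsiung}
\int_Mu\hat E_i\,d\mu=\int_M(\lambda'+\delta u)\hat E_{i-1}\,d\mu,\quad 1\le i\le n.
\end{align}
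If $\hat\kappa\in\Gamma_j$ on $M$ and $\rho$ takes values in $[r_1,r_2]\subset I$, then
\begin{align}\label{mass}
0<\int_M\hat E_i\,d\mu\le|\Sigma|\,\frac{\lambda(r_2)^{n+1}}{\lambda(r_1)}\max_{[r_1,r_2]}\hat\gamma^{\,i},\quad 0\le i\le j.
\end{align}
\end{lem}
\begin{proof}
The tensor $\hat h=h+\delta g$ is Codazzi, and $\nabla^2\Phi=u\hat h-(\lambda'+\delta u)g$. Contracting this with $\partial\hat E_i/\partial h_{ab}$ and integrating gives \eqref{Hsiung}. Since $u\ge\lambda$, we have $\lambda'+\delta u\le\hat\gamma u$. Iterating \eqref{Hsiung} gives $\int u\hat E_i\,d\mu\le(\max\hat\gamma)^i\int u\,d\mu$. Finally, $u\ge\lambda(r_1)$ and $u\,d\mu=\lambda^{n+1}dx$.
\end{proof}

\section{A shifted curvature flow}\label{sec:flow}
In this section $N$ is any of the five spacetimes. Fix $2\le k\le n$ and $0<\delta\le1$. Let $M=\partial K$ be the graph of $\rho_0$, and assume that $\hat\kappa\in\Gamma_{k-1}$ on $M$. We choose the following data.
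\begin{itemize}
\item A smooth nonincreasing function $a$ on $[0,\infty)$ that vanishes for $t\ge1$. We take $a(0)$ so large that $\Psi=\hat E_k+a(0)\hat E_{k-1}$ is positive on $M$, and regard $\Psi$ as a fixed function on $\Sigma$.
\item A smooth positive nondecreasing function $m$ on $[0,\infty)$.
\item Numbers $\rho_\ast\in I$ and $\tau>0$ with $\rho_\ast+\tau<\min\rho_0$.
\end{itemize}
Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $(-\infty,-1]$. Put
\[
b(r,x)=\Psi(x)\,\chi\Big(\frac{r-\rho_0(x)}\tau\Big),\qquad\psi(r,x,t)=\log\big(m(t)^k+b(r,x)\big).
\]
Thus $b=\Psi$ on $M$, and $b=0$ where $r\le\rho_\ast$. We consider the flow starting at $M$ given by
\begin{align}\label{flow}
\partial_tX=\xi\nu,\qquad\xi=\log P-\psi(X,t),\qquad P=\hat E_k+a(t)\hat E_{k-1}.
\end{align}
A solution is \emph{admissible} if it consists of spacelike graphs with $\hat\kappa\in\Gamma_{k-1}$ and $P>0$. We write $F^i=\partial\log P/\partial\kappa_i$ and $\cF=\sum_{i=1}^nF^i$.

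\begin{lem}\label{lem:alg}
Where $\hat\kappa\in\Gamma_{k-1}$ and $P>0$, the function $\log P$ is concave in $h$ and each $F^i$ is positive. Moreover, with a constant $c=c(n)>0$,
\begin{enumerate}[(a)]
\item $\cF\ge\hat E_{k-1}/P$;
\item $-(a+\delta)\cF\le\sum_iF^i\kappa_i\le k-\delta\cF$;
\item $F^i\ge\cF/n$ whenever $\hat\kappa_i\le0$;
\item $\cF\ge cP^{-1/k}$ and $\cF\ge c\,(|\hat\kappa|/P)^{1/(k-1)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha=\frac{n-k+1}ka\ge0$ and $z=(\hat\kappa,\alpha)\in\mathbb R^{n+1}$. Then $\binom nkP=\sigma_k(z)$, and the hypotheses are equivalent to $z\in\Gamma_k$. This gives the concavity and $F^i=\sigma_{k-1}(z|i)/\sigma_k(z)>0$. Statements (a) and (b) follow from
\[
\cF=\frac{k\hat E_{k-1}+(k-1)a\hat E_{k-2}}P,\qquad\sum_iF^i\hat\kappa_i=k-\frac{a\hat E_{k-1}}P.
\]
We also have $\sigma_k(z)\cF=(n-k+1)\sigma_{k-1}(\hat\kappa)+(n-k+2)\alpha\sigma_{k-2}(\hat\kappa)$, and therefore
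\[
\sigma_{k-1}(z)\le\sigma_k(z)\cF\le n\sigma_{k-1}(z).
\]
If $z_i\le0$, then $\sigma_{k-1}(z|i)=\sigma_{k-1}(z)-z_i\sigma_{k-2}(z|i)\ge\sigma_{k-1}(z)$, which proves (c). Since $\sigma_2(z)>0$, we have $\sigma_1(z)\ge|z|\ge|\hat\kappa|$. So (d) follows from \eqref{NM} applied to $z$.
\end{proof}

The flow \eqref{flow} is equivalent to the scalar parabolic equation $\partial_t\rho=v\xi$. It has a smooth admissible solution $M_t$ on a maximal interval $[0,T)$.

\begin{prop}\label{prop:flow}
The solution has the following properties.
\begin{enumerate}[(i)]
\item $\xi<0$ on $[0,T)$.
\item Suppose that $\rho\ge r_1\in I$ on a bounded time interval $[0,T_1)\subset[0,T)$. Then $u\le C$ on this interval. The constant depends only on $N$, $M$, $r_1$, $a(0)$ and bounds for $\psi$ and its first derivatives in $(r,x)$ on the set $\{r_1\le r\le\max\rho_0,\ t\le T_1\}$.
\item If $T<\infty$, then $\min\rho(\cdot,t)\to\inf I$ as $t\to T$.
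\end{enumerate}
\end{prop}
\begin{proof}
Let $\cL=\partial_t-\frac{\partial\log P}{\partial h_{ij}}\nabla_i\nabla_j$. From \eqref{support} and \eqref{evol} we obtain
\begin{align}
\cL\xi&=\Big(\e\cF-\sum_iF^i\kappa_i^2-d\psi(\nu)\Big)\xi+\frac{a'\hat E_{k-1}}P-\psi_t,\label{Lxi}\\
\cL\Phi&=u\xi+\lambda'\cF-u\sum_iF^i\kappa_i,\label{LPhi}\\
\cL u&=\lambda'\xi+\lambda'\sum_iF^i\kappa_i-u\sum_iF^i\kappa_i^2-g(\nabla\Phi,\nabla\psi).\label{Lu}
\end{align}
Here $\psi_t$ is the derivative of $\psi$ in its last variable. Initially $\xi=\log\frac\Psi{m^k+\Psi}<0$. Since $a'\le0$ and $\psi_t\ge0$, the maximum principle applied to \eqref{Lxi} proves (i).

Now assume the hypothesis of (ii). By (i), the solution stays in the compact set $\{r_1\le r\le\max\rho_0\}$, on which $\lambda$ and $\Phi$ lie between positive constants. Also $P\le e^\psi\le C$, so Lemma \ref{lem:alg}(d) gives $\cF\ge c>0$. In each step below we take the maximum of a test function over the time interval $[0,t_1]$, with $t_1<T_1$. We may assume that it is attained at a positive time.

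\smallskip\noindent\emph{Step 1: gradient estimate.} We argue as in Bayard \cite{Bay}, with the test function $\log u+\frac12\Phi^2$. If $\nabla\Phi=0$ at the maximum point, then $u=\lambda$ there and we are done. Otherwise \eqref{support} shows that $e_1=\nabla\Phi/|\nabla\Phi|$ is a principal direction with $\kappa_1=-u\Phi$. We may assume $u\Phi\ge1$, and then $F^1\ge\cF/n$ by Lemma \ref{lem:alg}(c).

We have $|\nabla\Phi|<u$ and $|\nabla\psi|\le Cu$. With $\xi<0$ and Lemma \ref{lem:alg}(b), equations \eqref{Lu} and \eqref{LPhi} give
\begin{align*}
\cL\log u&=\frac{\cL u}u+F^1\kappa_1^2\frac{|\nabla\Phi|^2}{u^2}\le Cu,\\
\cL\big(\tfrac12\Phi^2\big)&=\Phi\cL\Phi-F^1|\nabla\Phi|^2\le Cu\cF-\frac\cF n(u^2-\lambda^2).
\end{align*}
The sum is nonnegative and $\cF\ge c$, so $u^2-\lambda^2\le Cu$. This proves (ii). No lower bound for $\delta$ has been used so far. From now on the constants may depend on all the data.

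\smallskip\noindent\emph{Step 2: bound for the speed.} Let $y=-\xi>0$. As in Tso \cite{Tso}, we use the quotient $y/\Phi$. At its maximum point, $\cL y\ge\frac y\Phi\cL\Phi$. By \eqref{Lxi}, Step 1 and Lemma \ref{lem:alg}(a),
\[
\cL y\le\e y\cF+C(y+\cF).
\]
By \eqref{LPhi}, Lemma \ref{lem:alg}(b) and \eqref{Phi},
\[
\frac y\Phi\cL\Phi\ge\frac y\Phi\big((\lambda'+\delta u)\cF-u(y+k)\big)\ge(\e+c\delta)y\cF-C(y^2+y).
\]
Hence $c\delta y\cF\le C(y^2+y+\cF)$. Since $P=e^{\psi-y}$, Lemma \ref{lem:alg}(d) gives $\cF\ge ce^{y/k}$. Therefore $y\le C$, and $P\ge c>0$.

\smallskip\noindent\emph{Step 3: curvature estimate.} Consider a point and time at which the largest principal curvature is maximal. Choose a principal frame there with $\kappa_1$ largest, and assume $\kappa_1\ge2$. Then $\partial_th_1^1\ge0$ and $\nabla_i\nabla_ih_{11}\le0$ for all $i$. By Step 1,
\[
|\nabla_1\nabla_1\psi|=|\bar\nabla^2\psi(e_1,e_1)+\kappa_1d\psi(\nu)|\le C\kappa_1.
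\]
Using \eqref{evol}, the concavity of $\log P$, Step 2, \eqref{Simons} and Lemma \ref{lem:alg}(b), we get
\begin{align*}
0&\le\sum_iF^i\nabla_1\nabla_1h_{ii}+C\kappa_1^2\\
&\le(\kappa_1^2+\e)\sum_iF^i\kappa_i-\e\kappa_1\cF-\kappa_1\sum_iF^i\kappa_i^2+C\kappa_1^2\\
&\le-\frac\delta2\kappa_1^2\cF+\kappa_1\cF+C\kappa_1^2.
\end{align*}
So either $\kappa_1\le4/\delta$ or $\cF\le4C/\delta$. In the second case Lemma \ref{lem:alg}(d) bounds $\kappa_1$, because $P\le C$. As $\hat E_1>0$, all principal curvatures are bounded.

\smallskip
Finally, suppose that $T<\infty$ and that (iii) fails. Since $\rho$ is decreasing in $t$, the three steps apply with $T_1=T$. The graphs are uniformly spacelike and bounded in $C^2$, and the vector $z$ from the proof of Lemma \ref{lem:alg} stays in a compact subset of $\Gamma_k$. The equation for $\rho$ is therefore uniformly parabolic, and it is concave in $D^2\rho$. The estimates of Krylov \cite{Kry} and Schauder theory bound all derivatives of $\rho$ up to time $T$. So the solution extends beyond $T$, a contradiction.
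\end{proof}

We record two consequences of $\xi<0$. First, the hypersurfaces $M_t$ sweep out part of $K$ monotonically, so
\begin{align}\label{error}
\int_0^T\!\!\int_{M_t}|\xi|\,d\mu\,dt\le\Vol(K),\qquad\int_0^T\!\!\int_{M_t}b\,|\xi|\,d\mu\,dt\le\int_Kb\le C_0\tau,
\end{align}
where $C_0=\lambda(\max\rho_0)^n\int_\Sigma\Psi\,dx$. Second, on $M_t$ we have
\begin{align}\label{pointwise}
\hat E_k\le m^k+b\qquad\text{and}\qquad\hat E_k\le m\hat E_{k-1}+b.
\end{align}
The first inequality holds because $\hat E_k\le P\le e^\psi$. The second is clear if $\hat E_k\le0$. If $\hat E_k>0$, then $\hat E_{k-1}\ge\hat E_k^{(k-1)/k}$ by \eqref{NM}, and so $m\hat E_{k-1}\ge\min\{\hat E_k,m^k\}\ge\hat E_k-b$.

\section{Proof of Theorem \ref{main}}\label{sec:main}
In this section $N$ is one of (M), (A), (D$_-$), (D$_0$), so $\gamma$ is nonincreasing. We first prove the sharp inequality for the shifted functionals.

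\begin{prop}\label{prop:shifted}
Let $0<\delta\le1$ and $1\le k\le n$. Let $M$ be the spacelike graph of $\rho_0$, with $\hat\kappa\in\Gamma_{k-1}$. Then there is $s\in I$ with $s\le\max\rho_0$ such that
\[
\hat w_{k-1}(M)=\hat p_{k-1}(s),\qquad\hat w_k(M)\le\hat p_k(s).
\]
\end{prop}
\begin{proof}
We use induction on $k$. For $k=1$, define $s$ by $p_0(s)=w_0(M)=|\Sigma|^{-1}\int_\Sigma p_0(\rho_0)\,dx$. The function $p_1\circ p_0^{-1}$ is concave, because $p_1'/p_0'=\gamma$ is nonincreasing. From $v\le1$ and Jensen's inequality,
\[
w_1(M)\le\frac1n\int_\Sigma\lambda(\rho_0)^n\,dx=\frac1{|\Sigma|}\int_\Sigma p_1(\rho_0)\,dx\le p_1(s).
\]
Adding $\delta w_0(M)=\delta p_0(s)$ gives the claim.

Let $k\ge2$, and fix $\eta>0$. Choose a smooth function $R:[0,\infty)\to I$ with
\[
R=\max\rho_0\ \text{ on }[0,1],\qquad-k\eta\le R'\le0,\qquad R(t)\to\inf I\ \text{ as }t\to\infty.
\]
In (D$_0$) we also require $R'=-k\eta$ for $t\ge2$. We run the flow \eqref{flow} with the nondecreasing function
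\[
m(t)=e^\eta\,\hat\gamma(R(t)).
\]
Let $\rho_+(t)$ and $\rho_-(t)$ be the maximum and the minimum of $\rho(\cdot,t)$. They are locally Lipschitz. At almost every time, $\rho_\pm'$ equals the value of $\xi$ at the corresponding extremum points.

\smallskip\noindent\emph{Step 1: barriers.} We claim that, for a constant $c>0$ independent of $t$,
\begin{align}\label{barriers}
\rho_+(t)\le R(t),\qquad\lambda(\rho_-(t))\ge c\,\lambda(R(t)).
\end{align}
The first bound holds for $t\le1$ since $\xi<0$. Suppose that $t\ge1$ and $\rho_+>R$. Then $a=0$, and at a maximum point \eqref{NM} and \eqref{touch} give $P\le\hat\gamma(\rho_+)^k\le\hat\gamma(R)^k$. So $\xi\le-k\eta\le R'$ there. Thus $\rho_+-R$ is nonincreasing wherever it is positive, which proves the first bound.

The second bound is clear when $\rho_->\rho_\ast$. If $\rho_-\le\rho_\ast$, then at a minimum point $b=0$ and $P\ge\hat\gamma(\rho_-)^k$, so that
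\begin{align}\label{minpoint}
0>\xi\ge k\log\frac{\hat\gamma(\rho_-)}{m}.
\end{align}
In (M), (A) and (D$_-$), the function $\lambda\hat\gamma=\lambda'+\delta\lambda$ lies between two positive constants on $(0,\max\rho_0]$. There the second bound follows from $\hat\gamma(\rho_-)<e^\eta\hat\gamma(R)$. In (D$_0$), \eqref{minpoint} gives $\xi\ge-k\eta$, and so $\rho_-(t)\ge\rho_\ast-k\eta t$. Hence $R-\rho_-$ is bounded, which is the second bound. By \eqref{barriers} and Proposition \ref{prop:flow}(iii), $T=\infty$.

\smallskip\noindent\emph{Step 2: the limit $t\to\infty$.} On $M_t$ we have $\hat\gamma\le C/\lambda$. So \eqref{mass} and \eqref{barriers} give
\[
0<\int_{M_t}\hat E_i\,d\mu\le C\lambda(R(t))^{n-i}\to0,\quad 0\le i\le k-1.
\]
Each $E_i$ is a fixed linear combination of $\hat E_0,\dots,\hat E_i$, and the enclosed volume tends to $0$. By \eqref{rec},
\begin{align}\label{limit}
\hat w_{k-1}(M_t)\to0,\qquad\hat w_k(M_t)\to0.
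\end{align}

\smallskip\noindent\emph{Step 3: comparison of the rates.} By \eqref{var}, $\hat w_{k-1}(M_t)$ is strictly decreasing, and so it is positive by \eqref{limit}. The induction hypothesis applies to $M_t$. With \eqref{barriers} it gives $\hat w_{k-1}(M_t)\le\hat p_{k-1}(R(t))$. Hence the equation
\[
\hat w_{k-1}(M_t)=\hat p_{k-1}(s(t))
\]
defines a smooth decreasing function $s(t)\le R(t)$. Since $\hat\gamma$ is nonincreasing, $m\le e^\eta\hat\gamma(s)$. From \eqref{var} and \eqref{pointwise} we get
\begin{align*}
-\frac d{dt}\hat w_k(M_t)&\le m\int_{M_t}\hat E_{k-1}|\xi|\,d\mu+\int_{M_t}b\,|\xi|\,d\mu\\
&\le-e^\eta\hat\gamma(s)\,\hat p_{k-1}'(s)\,s'+\int_{M_t}b\,|\xi|\,d\mu
=-e^\eta\frac d{dt}\hat p_k(s)+\int_{M_t}b\,|\xi|\,d\mu.
\end{align*}
Integrating over $[0,\infty)$ and using \eqref{limit} and \eqref{error}, we find
\[
\hat w_k(M)\le e^\eta\hat p_k(s(0))+C_0\tau.
\]
Neither $s(0)$ nor $C_0$ depends on $\eta$ or $\tau$. Letting $\eta,\tau\to0$ completes the induction.
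\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=\partial K$ be the graph of $\rho$, and let $1\le j\le k$. Since $M$ is $(j-1)$-convex, Proposition \ref{prop:shifted} applies with index $j$ for every $\delta\in(0,1]$. Letting $\delta\to0$ gives
\[
0\le w_{j-1}(M)\le p_{j-1}(\max\rho).
\]
If we move $M$ slightly into the past, it remains $(j-1)$-convex, and $w_{j-1}$ strictly decreases by Lemma \ref{lem:var}. So $w_{j-1}(M)>0$, and $\zeta_{j-1}=\zeta_{j-1}(K)$ is defined.

Let $s\in I$ with $s>\zeta_{j-1}$. For small $\delta$ we have $\hat w_{j-1}(M)<\hat p_{j-1}(s)$, and hence $\hat w_j(M)\le\hat p_j(s)$ by Proposition \ref{prop:shifted}. Letting $\delta\to0$ and then $s\to\zeta_{j-1}$ gives $w_j(M)\le p_j(\zeta_{j-1})$. Therefore $\zeta_0\ge\dots\ge\zeta_{k-1}$ and
\[
w_k(M)\le p_k(\zeta_{k-1})\le p_k(\zeta_l),
\]
which is \eqref{ineq}.

Slices give equality. Conversely, if equality holds, then $M$ maximizes $w_k-p_k\circ p_{k-1}^{-1}(w_{k-1})$ among $(k-1)$-convex spacelike graphs, and these form an open set. By Lemma \ref{lem:var},
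\[
E_k=cE_{k-1}\ \text{ on }M,\qquad c=\gamma(\zeta_{k-1})>0.
\]
So $M$ is $k$-convex, and $E_1\ge c$ by Newton's inequalities. At a maximum point of $\rho$, \eqref{touch} gives $c\le\gamma(\max\rho)$. At a minimum point all $\kappa_i$ are positive, and $c=E_k/E_{k-1}\ge\min_i\kappa_i\ge\gamma(\min\rho)$. If $\gamma$ is strictly decreasing, it follows that $\rho$ is constant. In (D$_0$) we have $c=1$, and \eqref{Hsiung} with $\delta=0$ gives
\[
\int_M\lambda\,d\mu=\int_MuE_1\,d\mu\ge\int_Mu\,d\mu.
\]
Hence $u=\lambda$, and $\rho$ is again constant.
\end{proof}

\section{Proofs of Theorems \ref{entire}--\ref{dS}}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{entire}]
There are closed quotients $\Sigma$ of $\widetilde\Sigma$ with arbitrarily large injectivity radius. For $\mathbb H^n$ this holds because cocompact lattices exist \cite{Bor} and are residually finite. We can therefore copy the part of $M$ over a large ball into such a quotient and extend it by the slice. This gives a $(k-1)$-convex graph $M'$ over $\Sigma$ with
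\[
w_j(M')-p_j(s)=\frac{n+1}{n+1-j}W_j(M,s),\quad 0\le j\le n.
\]
The function $p_k\circ p_l^{-1}$ is concave, since $p_k'/p_l'=\gamma^{k-l}$ is nonincreasing. So Theorem \ref{main} gives
\[
w_k(M')\le p_k\circ p_l^{-1}(w_l(M'))\le p_k(s)+\gamma(s)^{k-l}\big(w_l(M')-p_l(s)\big).
\]
In the case of equality $M'$ is a slice, and this slice must be $\{r=s\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BS}]
We first connect $M=\partial K$ to a slice through strictly convex spacelike graphs. With $q=\cot\rho>0$, formula \eqref{graph} reads
\[
h=v^{-1}\sin^2\!\rho\,(qg_\Sigma-D^2q),
\]
and a graph is spacelike exactly when $|Dq|^2<1+q^2$. If $qg_\Sigma-D^2q>0$, then $Dq$ vanishes at a minimum point of $q^2-|Dq|^2$, so $|Dq|<q$ everywhere. Hence the strictly convex spacelike graphs correspond to the convex set $\{q>0:qg_\Sigma-D^2q>0\}$. This set contains the positive constants.

We now follow the argument of \cite{HL}. Along a path of such graphs with normal speed $\xi=-\langle\partial_tX,\nu\rangle$, the dual hypersurfaces have normal speed
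\[
\xi^\ast=-\langle\partial_t\nu,X\rangle=\langle\nu,\partial_tX\rangle=-\xi.
\]
By Lemma \ref{lem:var} and \eqref{dual}, $w_k(\partial K)+w_{n-k}(\partial K^\ast)$ is constant along the path. Therefore
\[
w_k(\partial K)+w_{n-k}(\partial K^\ast)=p_k(s)+p_{n-k}(\tfrac\pi2-s)\quad\text{for all }s\in I.
\]
Take $s=\zeta_k(K)$ if $k<n$, which is defined by Theorem \ref{main}, and $s=\frac\pi2-\zeta_0(K^\ast)$ if $k=n$. It follows that all mean radii of $K$ and $K^\ast$ are defined, and that $\zeta_k(K)+\zeta_{n-k}(K^\ast)=\pi/2$. Thus
\[
\tan\zeta_k(K)\cdot\tan\zeta_l(K^\ast)=\frac{\tan\zeta_k(K)}{\tan\zeta_{n-l}(K)}.
\]
By Theorem \ref{main}, $\zeta_j(K)$ is strictly decreasing in $j$ unless $\partial K$ is a slice, in which case it is constant. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dS}]
(i) Let $M=\partial K$ be the graph of $\rho_0$. Choose $a$ with $E_k+a(0)E_{k-1}>0$ on $M$. By \S\ref{sec:sym}, this choice is allowed in \S\ref{sec:flow} for every $\delta\in(0,1]$, and $\Psi$ is bounded in $C^1$ uniformly in $\delta$. Fix $\rho_\ast\in(0,\min\rho_0)$. Choose $\tau$ and a constant $m\in(0,\tanh\rho_\ast]$ so small that
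\[
m^k\Vol(K)+C_0\tau\le\eta/2\quad\text{for all }\delta\in(0,1].
\]
In the rest of this proof, $C$ denotes constants independent of $\delta$.

We run the flow \eqref{flow}. If $\min\rho$ reached $\rho_\ast$, then at a minimum point we would have $b=0$ and $P\ge\tanh^k\rho_\ast\ge m^k$, contradicting $\xi<0$. So $\rho>\rho_\ast$, and by Proposition \ref{prop:flow} the flow exists for all time. On $M_1$ we have $\hat\kappa\in\Gamma_k$ because $a(1)=0$. Proposition \ref{prop:flow}(ii) and \eqref{mass} give
\begin{align}\label{unif}
u\le C\ \text{ on }M_1,\qquad 0<\int_{M_1}\hat E_i\,d\mu\le C,\quad 0\le i\le k.
\end{align}
By \eqref{var}, \eqref{pointwise} and \eqref{error}, we have $\hat w_k(M_1)\ge\hat w_k(M)-\eta/2$, and $\hat w_l(M_1)\le\hat w_l(M)$ for $l<k$. By \eqref{rec} and \eqref{unif}, $|\hat w_j-w_j|\le C\delta$ on $M$ and on $M_1$ for $j\le k$. Hence
\begin{align}\label{stage}
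w_k(M_1)\ge w_k(M)-\frac\eta2-C\delta,\qquad w_l(M_1)\le w_l(M)+C\delta\quad(l<k).
\end{align}

It remains to remove the shift. For small $\delta$ and $0\le\theta\le\delta$, let $M^\theta$ be the image of $M_1$ under the time-$\theta$ flow of the conformal vector field $V=u\nu-\nabla\Phi$. These are spacelike graphs in a fixed compact set, and they have normal speed $u$. The flow preserves $V$ and the conformal structure, so $v=\lambda/u$ is constant along trajectories. In particular $u\le C$, and the area element changes by a bounded factor.

Take $\xi=u$ in \eqref{evol} and use \eqref{support}. The tangential velocity $-\nabla\Phi$ cancels the term $\nabla_{\nabla\Phi}h$, since $\nabla^2\Phi$ commutes with $\cW$. Along trajectories we therefore have $\frac d{d\theta}\cW=u\,\mathrm{Id}-\lambda'\cW$, that is, $\frac d{d\theta}(\lambda\cW)=\lambda u\,\mathrm{Id}$. Write $\lambda_\theta$ for the value of $\lambda$ at time $\theta$, and $\kappa_i$ for the curvatures of $M_1$. Then
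\[
\kappa_i(\theta)=\frac{\lambda_0}{\lambda_\theta}(\kappa_i+\beta_\theta),\qquad\beta_\theta=\frac1{\lambda_0}\int_0^\theta\lambda u.
\]
Since $u\ge\lambda\ge\lambda_0\ge1$, we have $\theta\le\beta_\theta\le C\theta$. Thus $M^\delta$ is $k$-convex. Expanding $\kappa_i+\beta_\theta=\hat\kappa_i+(\beta_\theta-\delta)$ also gives $|E_j(\kappa(\theta))|\le C\sum_{i\le j}\hat E_i$ for $j\le k$. By Lemma \ref{lem:var} and \eqref{unif},
\[
|w_j(M^\delta)-w_j(M_1)|\le C\delta,\quad 0\le j\le k.
\]
With \eqref{stage}, this shows that for small $\delta$ the domain $K'$ bounded by $M^\delta$ has the required properties.

\smallskip
(ii) We use two known results. First, a spacelike domain $L\subset\mathbb S^{n,1}_+$ with strictly convex boundary is dual to a smooth strictly convex body $L^\ast\subset\mathbb H^{n+1}$ with reciprocal principal curvatures \cite[Chapter 10]{Ger06}. Hu and Li \cite{HL} proved that $\zeta_j(L)=\zeta_{n-j}(L^\ast)>0$ for $0\le j\le n$. Second, Wei and Zhang \cite[Theorem 1.1]{WZ} proved that the mean radii $\zeta_j$ of a convex body in $\mathbb H^{n+1}$ are nondecreasing in $j$. Together these give
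\[
W_l(L)>f_l(0^+),\qquad W_n(L)\le f_n\circ f_l^{-1}(W_l(L)).
\]

Let $\partial K$ be $(n-1)$-convex, and apply this to the domains $K'$ from (i) with $\eta\to0$. We first get $W_l(K)\ge f_l(0^+)$. This inequality is strict, because moving $\partial K$ slightly into the past keeps it $(n-1)$-convex and strictly decreases $W_l$. As $f_l(s)\to\infty$ for $s\to\infty$, we have $W_l(K)\in f_l(I)$. Then \eqref{ineq} with $k=n$ follows by continuity.

If equality holds, the first variation gives $E_n=cE_l$ for a constant $c>0$, so $\partial K$ is strictly convex. We use \eqref{Hsiung} with $\delta=0$. If $l\ge1$, it gives $\int\lambda'(E_{n-1}-cE_{l-1})\,d\mu=0$, whereas $E_{n-1}/E_{l-1}\ge E_n/E_l=c$ by Newton's inequalities. If $l=0$, it gives with \eqref{NM}
\[
\int\lambda'E_{n-1}\,d\mu=c\int u\,d\mu\le c^{\frac{n-1}n}\int uE_1\,d\mu=c^{\frac{n-1}n}\int\lambda'\,d\mu\le\int\lambda'E_{n-1}\,d\mu.
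\]
In both cases equality holds in Newton's inequalities, so $\partial K$ is totally umbilic. Its dual is then a geodesic ball, and $\partial K$ is the image of a slice under an isometry of de Sitter space. Conversely, the dual of such a domain is a geodesic ball, so all its mean radii agree and equality holds.
\end{proof}

\end{document}
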